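# Between BV and Pomset Logic: Axioms, Intermediate Logics and Correctness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyễn and Straßburger proved that BV is properly contained in pomset logic. We show that no finite set of axioms or deep inference rules closes the gap, even with cut. We then construct a continuum of logics between the two, each with a cut-free calculus, and of every Turing degree. Finally, we prove that it is NP-complete to decide whether a pomset logic proof net comes from a BV proof. None of these theorems needs a complexity assumption.

## 1. Introduction

Retoré's pomset logic [Ret97a] and Guglielmi's system BV [Gug07] both add a self-dual non-commutative connective ◁ to multiplicative linear logic with mix. The first is defined by proof nets, the second by deep inference. Nguyễn and Straßburger [NS23] separated them with an explicit formula $Q$. They also showed that pomset logic is $\Sigma_2^p$-complete, whereas BV is NP-complete [Kah08].

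These results leave open that BV merely lacks a few rules. The complexity gap does not exclude this, since proofs with cut might be very long. Two further questions are raised in [NS23, §6.2]. Is there a hierarchy of such logics with cut elimination? And how hard is BV-provability for balanced formulas, which is the problem that a correctness criterion for BV would have to solve? To our knowledge both have remained open, and the lack of such a criterion is noted again in [ASZ26].

Write $\mathsf{BV}+\mathcal A$ for the least set of formulas that contains the theorems of BV and all substitution instances of members of $\mathcal A$, and is closed under cut: from $A$ and $A^\perp ⅋ B$, infer $B$. We call these sets *logics*. Our main result is the following.

**Theorem 1.1.** *There are balanced theorems $Q_n$ of pomset logic, of size $4n^2(n-1)$, with this property. If $k\ge4$, $n\ge400k^2$, and $\mathcal A$ is any set of pomset theorems of size at most $k$, then $Q_n\notin\mathsf{BV}+\mathcal A$.*

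The next two theorems answer the two questions.

**Theorem 1.2.** *There are logics $\mathsf L_J$, for $J\subseteq\mathbb N$, between $\mathsf L_\varnothing=\mathsf{BV}$ and pomset logic such that:*

1. *$\mathsf L_J\subseteq\mathsf L_{J'}$ if and only if $J\subseteq J'$;*
2. *each $\mathsf L_J$ has a cut-free calculus with the subformula property;*
3. *$\mathsf L_J$ is Turing equivalent to $J$, and is NP-complete when $J$ is finite.*

**Theorem 1.3.** *Provability in BV is NP-complete for balanced formulas, even for those that are theorems of pomset logic.*

The paper is organized as follows.

- Section 2 fixes notation and constructs $Q_n$.
- Section 3 proves Theorem 1.1 by an invariant of derivations with cut.
- Section 4 gives the cut-free calculi and proves Theorem 1.2.
- Section 5 uses the calculus for BV itself to prove Theorem 1.3.

## 2. Preliminaries

### 2.1. Formulas, BV and Pomset Logic

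We follow [NS23, §2]. Formulas are built from atoms $a,a^\perp$ and the unit $\mathbb I$ by ⊗, ⅋ and ◁. The congruence ≡ makes all three connectives associative with unit $\mathbb I$, and makes ⊗ and ⅋ commutative. The *size* $|A|$ counts atom occurrences. A formula is *balanced* if each of its variables $x$ occurs exactly once as $x$ and once as $x^\perp$. These two atoms form the *link* $x$.

System BV consists of ≡ and the following rules, applied in any context:
$$\mathbb I\to a⅋a^\perp,\qquad (A⅋C)\otimes B\to(A\otimes B)⅋C,\qquad (A⅋C)◁(B⅋D)\to(A◁B)⅋(C◁D).$$
They are called ai↓, s and q↓. System SBV adds the duals ai↑ and q↑. A formula is a *pomset theorem* if, for some axiom linking, its tree-like RB-prenet has no alternating elementary cycle (æ-cycle). So every pomset theorem is an instance of a balanced one of the same size.

We use three known facts.

- **(K1)** BV and SBV prove the same formulas, and SBV derives $\mathbb I\to A⅋A^\perp$ and $A\otimes A^\perp\to\mathbb I$ [Gug07].
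- **(K2)** Pomset logic contains BV, is closed under substitution and cut, and is conservative over MLL+mix [Ret97a], [NS23, §§2.4, 3.1].
- **(K3)** A ⊗-free formula defines a series-parallel order on its atoms. For two such formulas on the same distinct atoms, $B$ is derivable from $A$ by q↓ and ≡ if and only if the order of $B$ is contained in that of $A$ [BGR97], [NS23, §2.7].

### 2.2. A Three-Valued Semantics

Order the values by $-<0<+$, and let $0$ be neutral for all three connectives. On nonzero arguments, ⊗ is the minimum, ⅋ is the maximum, and ◁ returns its right argument. These operations are monotone and respect ≡. A formula has value $0$ exactly when all its atoms do.

A valuation is *consistent* if it gives opposite values to dual atoms. The next lemma is one direction of Retoré's semantic characterization of correctness [Ret97a, Ret97b].

**Lemma 2.1.** *A balanced pomset theorem has value $+$ under every nonzero consistent valuation.*

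*Proof.* Suppose its value is $-$. Start at an atom of value $+$, and move toward the root while the value stays $+$. We stop at a ⊗ or ◁ whose other argument has value $-$. In the case of ◁, this is the right argument. Cross to it, and move through subformulas of value $-$ to an atom. Follow its link and repeat.

This infinite alternating walk uses each matching edge in only one direction, determined by the valuation. Its first repetition therefore closes an æ-cycle. ∎

In particular, suppose $\Phi$ and $\Psi$ contain the same variables, once each, and $\Phi^\perp⅋\Psi$ is a pomset theorem. Then $\Phi\le\Psi$ under all valuations.

### 2.3. Networks

A *network* is a finite loopless digraph whose vertices are partitioned into pairs $\{u,\bar u\}$, with no arc inside a pair. To leave a vertex unpaired, we give it an isolated partner. A network is *correct* if every directed cycle contains both vertices of some pair.

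Take two variables $s_\alpha,t_\alpha$ for each arc $\alpha$. Let $\mathrm{In}(u)$ be the ◁-chain, in any fixed order, of the $t_\alpha$ with $\alpha$ entering $u$. Let $\mathrm{Out}(u)$ be the chain of the $s_\alpha^\perp$ with $\alpha$ leaving $u$. The formula $F(N)$ of a network $N$ is the par of

- the *nodes* $(\mathrm{Out}(\bar u)◁\mathrm{In}(u))\otimes(\mathrm{Out}(u)◁\mathrm{In}(\bar u))$, one for each pair, and
- the formulas $s_\alpha◁t_\alpha^\perp$, one for each arc.

This is a variant of the proofification of [NS23, §4.3]. Their formula $Q$ comes from the cycle $u\to w\to\bar u\to\bar w\to u$.

**Lemma 2.2.** *If $N$ is correct, then $F(N)$ is a pomset theorem.*

*Proof.* An æ-cycle can traverse $s_\alpha◁t_\alpha^\perp$ only from left to right. So it enters each node in some $\mathrm{In}(u)$ and leaves through an Out-chain. It cannot reach $\mathrm{Out}(\bar u)$, which comes before $\mathrm{In}(u)$, so it crosses the tensor to $\mathrm{Out}(u)$. Being elementary, it crosses each tensor at most once. It thus yields a directed cycle of $N$ containing no pair. ∎

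The *pigeonhole network* $N_n$ has *rows* $i\in\mathbb Z/n$, *columns* $c\in\{1,\dots,n-1\}$, and an unpaired *hub* $\eta_i$ for each row. The *line* $(i,c)$ is a directed path from $\eta_i$ to $\eta_{i+1}$ through $n-1$ new vertices $(i,c,j)$, one for each row $j\ne i$. We pair $(i,c,j)$ with $(j,c,i)$.

Every directed cycle has length $n^2$ and uses one line in each row. Two of these lines share a column, so $N_n$ is correct. Hence $Q_n=F(N_n)$ is a balanced pomset theorem, of size $4n^2(n-1)$.

## 3. Pomset Logic is not Finitely Axiomatizable

Fix $k$, $n$ and $\mathcal A$ as in Theorem 1.1, put $K=7k$, and suppose that $Q_n\in\mathsf{BV}+\mathcal A$.

**In a nutshell.** The formula $Q_n$ is a par of components that each touch few rows or few columns. We show that this remains true, after discarding some links, as we go up a derivation. It fails at the top, where all links form one tensor. The difficulty is that cuts let a derivation build large redundant components, which we have to find and remove.

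### 3.1. Derivations as Chains

A *$k$-rule* is a scheme $\Phi\to\Psi$ in which both sides contain the same variables, at most $k$ of them, once each, and $\Phi\le\Psi$ under all valuations. The rules s, q↓ and q↑ are $k$-rules, by Lemma 2.1.

To *subdivide* a link is to choose fresh variables $x_1,\dots,x_r$, replace its negative atom by $x_1^\perp$ and its positive atom by $x_r$, and add the cuts $x_i\otimes x_{i+1}^\perp$ as ⅋-components.

**Lemma 3.1.** *There is a derivation $F_0\to\dots\to F_m$, by ≡ and $k$-rules only, in which $F_0=\bigotimes_{x\in E}(x^\perp⅋x)$ and $F_m$ is obtained from $Q_n$ by subdividing its links.*

*Proof.* We may assume the axioms balanced. By (K1), $Q_n$ has a proof in SBV with the additional steps $\mathbb I\to A\sigma$, where $A\in\mathcal A$ and $\sigma$ is a substitution.

Treat the two atoms of each link of $A$ as independent variables $y_i,y_i'$. Then $\bigotimes_i(y_i⅋y_i')\to A$ is a $k$-rule. Indeed, a valuation giving $+$ to its left side can be lowered to a nonzero consistent one, and Lemma 2.1 applies. Replace each axiom step by identities followed by this rule.

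For any context $S$, the rules s and q↑ derive $S\{B\}$ from $S\{\mathbb I\}\otimes B$. Dually, s and q↓ derive $S\{\mathbb I\}⅋B$ from $S\{B\}$. So we can move all ai↓ steps to the top and all ai↑ steps to the bottom.

The atoms that they create and remove form paths and closed loops. Each path joins the two atoms of a link of $Q_n$. Replace the atoms of the loops by $\mathbb I$ throughout, and rename the links at the top apart. ∎

### 3.2. The Invariant

Each line now carries an ordered sequence of links of $E$. We list the atoms of a link $x$ in the order $x^\perp,x$. Lines are *independent* if their rows are pairwise distinct and so are their columns. A *route* is a sequence of independent lines in consecutive rows.

For $X\subseteq E$, an *$X$-pass* of a route is a pair $\{x,y^\perp\}$, where $x,y$ are consecutive links of $X$ on that route.

For a set $P$ of atoms, let $F[P]$ be the value of $F$ when the positive atoms of $P$ are $+$, its negative atoms are $-$, and all other atoms are $0$. Since values increase along the derivation, every $F=F_t$ satisfies:

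> **(C)** $F[P]=+$ whenever $P$ is a nonempty union of links.

We call $X$ *faithful* for $F$ if $F[P]=-$ whenever $P$ is a nonempty union of $X$-passes of one route.

Let $F|X$ be the syntax tree of $F$ after deleting all links outside $X$ and all units. Its *components* are the maximal subtrees whose root is not ⅋. If $X$ is faithful, each pass lies within one component, and each component has value at most $0$ on any union of passes of a route.

The *width* of a component is the largest number of independent lines that carry one of its atoms.

**Definition 3.2.** A set $X\subseteq E$ is a *witness* for $F$ if

- **(W1)** $X$ is faithful for $F$;
- **(W2)** every route of $K+1$ lines carries a link of $X$;
- **(W3)** every component of $F|X$ has width at most $7$.

The set $E$ is a witness for $F_m$. Its components have width at most $2$. Each contains at most one pass of a given route, since a route repeats neither a hub nor a column, and each has value $-$ on that pass.

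The formula $F_0$ has no witness. By (W2), $X$ would meet eight independent lines, and $F_0|X$ would be a single component.

So Theorem 1.1 follows from the next statement.

**Proposition 3.3.** *If $F_t$ has a witness, then so does $F_{t-1}$.*

### 3.3. Wide Components

**Lemma 3.4.** *Let $F$ satisfy (C), let $X$ be faithful for $F$, and let $G$ be a component of $F|X$ of width at least $8$. Then $G=U\otimes V$ for some $U,V$, and the links of $X$ can be coloured $U$ or $V$ so that:*

- *each atom of $G$ lies in the side named by the colour of its link;*
- *the two links of every pass outside $G$ have the same colour.*

*Proof.* Write $G=U\odot V$, with $\odot\in\{\otimes,◁\}$. Let $z,z'$ be consecutive atoms of $G$ on a route. They have opposite signs, because passes lie within components. We claim that
$$G[\{z,z'\}]\text{ is the sign of }z'.\tag{1}$$
If $z$ is positive, then $\{z,z'\}$ is a pass, and (1) is faithfulness. If $z$ is negative, the atoms of $X$ from $z$ to $z'$ form a union of links. Those strictly between form passes in other components, so (1) follows from (C).

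*Good rounds.* A *round* is a choice of one line in each row that uses every column. Exactly two rows, its *collision rows*, share a column, and deleting either leaves a route. The round is *good* if each of the two open intervals between its collision rows carries an atom of $G$.

On a good round, the stretch between two cyclically consecutive atoms of $G$ misses a collision row. It therefore lies on a route, and (1) applies.

Fix a set $M$ of eight independent lines carrying atoms of $G$. Any two independent lines lie on a good round. To see this, list in cyclic order four lines of $M$ independent of both. Keep the first and third, give the rows of the second and fourth a common unused column, and complete the round. Moreover, any two lines are both independent of some line of $M$. Consequently:

> (∗) A function on the atoms of $G$ that is constant on each good round is constant.

If $\odot=◁$, then (1) excludes $z\in V$, $z'\in U$. So on each good round, all atoms of $G$ lie in the same side. This contradicts (∗), and hence $\odot=\otimes$.

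*A potential.* Now (1) says that a negative atom of $G$ and the next atom of $G$ lie in the same side. Give weight $\omega=1$ to the negative atoms of $V$, weight $-1$ to its positive atoms, and weight $0$ to all others. For $z$ in $G$, put $\sigma(z)=1$ if $z$ is a negative atom of $V$, and $\sigma(z)=0$ otherwise. Consecutive atoms of $G$ on a good round satisfy
$$\sigma(z')=\sigma(z)+\omega(z').\tag{2}$$
So every good round has total weight $0$.

Any two lines $(i,c)$ and $(i,c')$ in the same row have equal weight. Indeed, take four lines of $M$ avoiding row $i$ and columns $c,c'$, listed cyclically from row $i$. Keep the first and fourth, and assign $c$ and $c'$ to the rows of the other two. Extend this to a bijection from the rows other than $i$ to the columns. Adding either $(i,c)$ or $(i,c')$ gives a good round, so their weights agree.

These row weights sum to $0$. Hence there is a function $\varphi$ on hubs such that $\varphi(\eta_{i+1})-\varphi(\eta_i)$ is the weight of row $i$. For an atom $z$ of $X$ on line $(i,c)$, let $\varphi(z)$ be $\varphi(\eta_i)$ plus the weight of that line up to and including $z$. Along any route or round, $\varphi$ then increases by $\omega(z)$ at each atom $z$.

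By (2) and (∗), $\varphi-\sigma$ is constant on $G$. Normalize this constant to $0$. Colour a link $x$ with $V$ if $\varphi(x^\perp)=1$, and with $U$ otherwise.

If $x^\perp$ lies in $G$, then $\varphi(x^\perp)=\sigma(x^\perp)$. If $x$ lies in $G$, then $\varphi(x^\perp)=-\omega(x)$. This gives the first property. If a pass $\{x,y^\perp\}$ lies outside $G$, then $\varphi(y^\perp)=\varphi(x^\perp)$, which gives the second. ∎

### 3.4. Proof of Proposition 3.3

Write $F=F_t$ and $F'=F_{t-1}$, and let $X_0$ be a witness for $F$. A ≡-step changes neither values nor the atom sets of components. So assume that the step is a $k$-rule, instantiated with formulas $B_1,\dots,B_j$, where $j\le k$.

Call a component of $F|X_0$ *ordinary* if it lies inside one $B_i$ or is disjoint from all of them. Otherwise call it *special*. We use the same words for its atoms.

Ordinary components are also subtrees of $F'|X_0$. Each special component contains a nonempty $B_i|X_0$, so there are at most $k$ of them. By (W3), we can choose at most $K$ *special rows* and at most $K$ *special columns* that cover all lines carrying special atoms.

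A line is *clean* if its column, its row and the next row are not special. Let $Z$ be the set of links of $X_0$ on clean lines. At most $2K$ rows contain no clean line. We will need to find runs of clean lines, for which we note that any $b$ rows leave $r$ consecutive rows free when $n>br$. Our bound on $n$ gives $n>(3K+1)(2K+3)$, which covers both uses below.

Call $X$ *admissible* if $Z\subseteq X\subseteq X_0$, $X$ is faithful for $F'$, and

> **(N)** on every route, an $X$-pass with an ordinary atom is an $X_0$-pass.

Such a pass lies within one ordinary component. The set $X_0$ is admissible, because $F'\le F$. Let $X$ be a minimal admissible set. We show that $X$ is a witness for $F'$.

Let $T$ be either $F'|X$ or a side of one of its components of width at least $8$. No ordinary component contains such a wide component. So $T$ is built from special atoms and whole restricted ordinary components, and we obtain:

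> **(M)** Let $P_0\subseteq P$ have the same special atoms. Suppose $P$ meets each ordinary component in a union of $X$-passes of one route. Then $T[P]\le T[P_0]$.

Indeed, each ordinary component either misses $P$ or has the least possible value on it.

**Proof of (W3).** Suppose $F'|X$ has a component $G$ of width at least $8$. Write $G=U\otimes V$ and colour $X$ as in Lemma 3.4. A pass with an ordinary atom is monochromatic, since it lies outside $G$ or within one side of $G$.

*Step 1.* Let $Y$ be a nonempty union of maximal runs of $U$-coloured links on a route, none containing the last $X$-link of the route. Then $U[Y]=+$.

To see this, note that $Y$ meets every component other than $G$ in passes, and possibly in the first negative atom of the route. Those components have value at most $0$. Also $V[Y]=0$, so (C) gives the claim. The same holds with $U$ and $V$ exchanged.

*Step 2: all links of $Z$ have the same colour.* Given two links of $Z$, (W2) for $X_0$ provides a third whose column differs from theirs and whose row is at distance at least $2$ from theirs. So it suffices to compare $x,x'\in Z$ on lines $(i,c),(i',c')$ with $c\ne c'$ and with $i,i+1,i',i'+1$ distinct.

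Suppose $x$ has colour $V$ and $x'$ has colour $U$. Choose a non-special column $d\ne c,c'$, and a round containing
$$(i,c),\quad(i+1,d),\quad(i',c'),\quad(i'+1,d).$$
Let $\rho$ and $\rho'$ be the routes obtained by deleting rows $i+1$ and $i'+1$, respectively. Let $P$ and $P'$ be the unions of their $X$-passes, and $P_0$ the union of their common passes.

The last $X$-link of $\rho$ lies on the clean line $(i,c)$, so it has colour $V$. Since $\rho$ contains $x'$, Step 1 applies to the set $Y$ of all its $U$-coloured links. The sets $P\cap U$ and $Y\cap U$ differ at most by the first negative atom of $\rho$, which $P$ lacks. Hence $U[P]=+$. Symmetrically, $V[P']=+$.

A pass of $\rho$ that is not a pass of $\rho'$ meets or crosses row $i'+1$. As $x'\in X$, its positive atom lies on $(i',c')$ or $(i'+1,d)$. That atom is ordinary, so the whole pass is. By (M), $U[P_0]=+$, and likewise $V[P_0]=+$. Then $G[P_0]=+$, contradicting faithfulness.

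*Step 3: the other colour can be discarded.* Say that $Z$ has colour $V$. Let $X'\subsetneq X$ be the set of $V$-coloured links.

An $X'$-pass is either an $X$-pass or spans a maximal $U$-coloured run. In the second case its two atoms belong to bichromatic $X$-passes, so they are special atoms of $V$. Thus $X'$ satisfies (N).

Let $P'$ be a nonempty union of $X'$-passes of a route, and let $Y$ be the union of the runs that they span. Then $P=P'\cup Y$ is a union of $X$-passes. If $Y$ is empty, $F'[P']=-$ already.

Otherwise $U[P]=U[Y]=+$ by Step 1. Since $G[P]=-$, we get $G[P']=V[P]=-$. Every other component meets $P'$ in a union of $X$-passes. So again $F'[P']=-$.

Thus $X'$ is admissible, contradicting minimality.

**Proof of (W2).** Suppose a route $\alpha$ of $K+1$ lines carries no link of $X$. One of its lines $(i,c)$ lies in a non-special column.

Choose a route of $2K+3$ clean lines, in rows disjoint from those of $\alpha$, as follows. Its middle line is $(i',c)$, and its other columns are not used by $\alpha$. By (W2) for $X_0$, there is a link of $Z$ on each side of the middle line. Extend both routes to a round with collision rows $i$ and $i'$.

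Let $P$ consist of all atoms of $X$ on this round, grouped cyclically into passes. The pass that crosses $\alpha$ avoids row $i'$, so it is a pass of the route omitting $i'$. It skips a link of $X_0$, so its atoms are special, by (N). All other passes lie on the route omitting $i$.

Let $P_0$ be the union of the passes of the route omitting $i'$. Each remaining pass has its positive atom on a clean line, and so is ordinary. Now (M) and faithfulness give
$$F'[P]\le F'[P_0]=-.$$
But $P$ is a union of links, which contradicts (C). This proves Proposition 3.3 and Theorem 1.1. ∎

**Corollary 3.5.** *No finite set of rule schemes in the calculus of structures, with or without cut, proves exactly the theorems of pomset logic.*

*Proof.* Applying a rule $A\to B$ of such a system inside $A^\perp⅋A$ shows that $A^\perp⅋B$ is a pomset theorem. These finitely many formulas would axiomatize pomset logic over BV. ∎

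## 4. A Continuum of Logics with Cut Elimination

For a set $\mathcal N$ of correct networks, let $\mathsf L(\mathcal N)=\mathsf{BV}+\{F(N):N\in\mathcal N\}$. By (K2) and Lemma 2.2, this logic is contained in pomset logic.

### 4.1. The Calculus

A *token* is an atom or a formula with main connective ⊗. A *sequent* is built from tokens by ⅋, ◁ and $\mathbb I$, modulo their equations. It is thus a series-parallel order $\prec$ on tokens, and every formula can be read as a sequent.

We write rules from conclusion to premise. Let $\Rightarrow$ be the least preorder on sequents that is compatible with ⅋ and ◁ and closed under the five rules below. The first three do not depend on $\mathcal N$.

- **(a)** $a⅋a^\perp\Rightarrow\mathbb I$.
- **(q)** $(A◁B)⅋(C◁D)\Rightarrow(A⅋C)◁(B⅋D)$.
- **(t)** If $\Gamma⅋C\Rightarrow\mathbb I$, then $\Gamma⅋(C\otimes D)\Rightarrow D$. The same holds with the two sides of the tensor exchanged.

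For $N\in\mathcal N$, write the nodes of $F(N)$ as $C_\lambda\otimes D_\lambda$, and call their atoms *ports*. An arc is then a pair $(r,r')$ of ports of distinct nodes, and contributes $r^\perp◁r'^\perp$ to $F(N)$.

Take a sequent $\Gamma_\lambda$ for each node and a sequent $\Delta_r$ for each port. Write $C_\lambda[\Delta]$ for $C_\lambda$ with each port $r$ replaced by $\Delta_r$. Say that $\lambda$ is *closed* if $\Gamma_\lambda⅋C_\lambda[\Delta]⅋D_\lambda[\Delta]\Rightarrow\mathbb I$.

- **(n)** If all nodes other than $\mu$ are closed, then
$$\Big(\mathop{⅋}_{\lambda\ne\mu}\Gamma_\lambda\Big)⅋\Big(\mathop{⅋}_{(r,r')}(\Delta_r◁\Delta_{r'})\Big)\Rightarrow C_\mu[\Delta]⅋D_\mu[\Delta].$$
- **(e)** Let $(p,q)$ be an arc, and name the sides so that $p$ lies in $C_\mu$ and $q$ in $C_\nu$. Suppose that all nodes other than $\mu,\nu$ are closed. Suppose also that there are sequents $\Theta_r$ with $\Gamma_\lambda⅋D_\lambda[\Delta]\Rightarrow C_\lambda[\Theta]$ for $\lambda=\mu,\nu$, and with $\Delta_r⅋\Theta_r\Rightarrow\mathbb I$ for all ports $r\ne p,q$ of $C_\mu$ and $C_\nu$. Then
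$$\Big(\mathop{⅋}_{\lambda}\Gamma_\lambda\Big)⅋\Big(\mathop{⅋}_{(r,r')\ne(p,q)}(\Delta_r◁\Delta_{r'})\Big)\Rightarrow\Theta_p◁\Theta_q.$$

A derivation is a sequence of steps, each with *side derivations* for its hypotheses. By induction, every sequent in a derivation starting from $A$ is assembled by ⅋ and ◁ from disjoint subformula occurrences of $A$. This is the subformula property. It makes $A\Rightarrow\mathbb I$ decidable, uniformly in finite $\mathcal N$.

**Theorem 4.1.** *$A\in\mathsf L(\mathcal N)$ if and only if $A\Rightarrow\mathbb I$.*

*Proof.* For soundness, we show by induction that $\Gamma\Rightarrow\Gamma'$ implies $\Gamma'^\perp⅋\Gamma\in\mathsf L(\mathcal N)$. Rules (a) and (q) belong to BV, and (t) follows by a switch.

For (n), instantiate each port $r$ of $F(N)$ with $\Delta_r^\perp$, and cut each closed node against its hypothesis. For (e), put $\Delta_p=\Theta_p^\perp$ and $\Delta_q=\Theta_q^\perp$. Then $C_\lambda[\Theta]⅋C_\lambda[\Delta]$ is provable by q↓ for $\lambda=\mu,\nu$. So we can cut all nodes of the same instance.

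For completeness we use the Chu construction, as Atkey and Kokke [AK24] do for BV and MAV. A *lower set* is a set $P$ of sequents such that $\Gamma\Rightarrow\Gamma'\in P$ implies $\Gamma\in P$. Extend ⅋ and ◁ to lower sets, elementwise and then taking the generated lower set. Both operations have unit $\mathbf 1=\{\Gamma:\Gamma\Rightarrow\mathbb I\}$. Put $P\multimap P'=\{\Gamma:\Gamma⅋P\subseteq P'\}$.

Consider pairs $A=(A^+,A^-)$ of lower sets with $A^+⅋A^-\subseteq\mathbf 1$. Order them by inclusion in the first coordinate and reverse inclusion in the second. Negation swaps the coordinates, the unit is $(\mathbf 1,\mathbf 1)$, and
$$A\otimes B=\big(A^+⅋B^+,\ (A^+\multimap B^-)\cap(B^+\multimap A^-)\big),\qquad A◁B=(A^+◁B^+,\ A^-◁B^-).$$
The Chu construction makes this a ∗-autonomous poset with a self-dual unit. The operation ◁ is well defined by (q), and it is monotone, associative, unital and self-dual.

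Rule (q) also gives $(A◁B)\otimes(C◁D)\le(A\otimes C)◁(B\otimes D)$. For the first coordinate this is immediate. For the second, (q) gives
$$\big((A\otimes C)^-◁(B\otimes D)^-\big)⅋(A^+◁B^+)\subseteq C^-◁D^-,$$
and symmetrically. So we have a model of SBV. Call $A$ *valid* if $\mathbb I\in A^+$. Validity is preserved by cut.

We check that $F(N)$ is valid under every interpretation of its variables. A par of several formulas is valid exactly when, for each of them, the par of the negative parts of the others is contained in its positive part. So take $\Gamma_\lambda\in(C_\lambda\otimes D_\lambda)^-$ and $\Delta_r\in r^+$. A node for which all these data are given is closed.

- For a node $\mu$, rule (n) reduces to $C_\mu[\Delta]⅋D_\mu[\Delta]$, which lies in $(C_\mu\otimes D_\mu)^+$.
- For an arc $(p,q)$, we have $\Gamma_\lambda⅋D_\lambda[\Delta]\in C_\lambda^-$ for $\lambda=\mu,\nu$. So this sequent reduces to some $C_\lambda[\Theta]$ with each $\Theta_r\in r^-$. Rule (e) then reduces to $\Theta_p◁\Theta_q$, which lies in $(p^\perp◁q^\perp)^+$.

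Thus every member of $\mathsf L(\mathcal N)$ is valid.

Finally, interpret each variable $a$ by the lower sets generated by $a^\perp$ and by $a$, in that order. By induction, every formula $A$ belongs to $A^-$. The case of ⊗ is rule (t), because $\Gamma\in C^+$ and $C\in C^-$ give $\Gamma⅋C\Rightarrow\mathbb I$. If $A$ is valid, then $\mathbb I\in A^+$, and hence $A\Rightarrow\mathbb I$. ∎

**Remark 4.2.** For $\mathcal N=\varnothing$, rules (a), (q) and (t) form a cut-free calculus for BV. Rule (t) is a variant of Acclavio's deep tensor rule [Acc24] in which the context $\Gamma$ is deep as well. A calculus of this kind is conjectured in [NS23, §5.2].

### 4.2. Long Cycles Do Not Help Short Formulas

**Lemma 4.3.** *If $N$ has no directed cycle, then $F(N)$ is provable in BV.*

*Proof.* We treat the vertices in topological order. We maintain that $t_\alpha^\perp$ is a top-level ⅋-component whenever $\alpha$ goes from a treated vertex to an untreated one.

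Suppose $u$ is the first vertex of its pair to be treated. Use (q) to gather its node, the $t_\alpha^\perp$ for $\alpha$ entering $u$, and the $s_\beta$ for $\beta$ leaving $\bar u$. Rule (t) erases the side $\mathrm{Out}(\bar u)◁\mathrm{In}(u)$ and leaves
$$\mathrm{Out}(u)◁\mathrm{In}(\bar u)◁\mathop{⅋}_\beta t_\beta^\perp.$$
By (q) and (a), erase $\mathrm{Out}(u)$ against the formulas $s_\gamma◁t_\gamma^\perp$ of the arcs leaving $u$. This frees the $t_\gamma^\perp$.

When $\bar u$ is treated, erase $\mathrm{In}(\bar u)$ against the free atoms. This frees the $t_\beta^\perp$. ∎

**Lemma 4.4.** *Let $\mathcal N'\subseteq\mathcal N$, and suppose no network in $\mathcal N\setminus\mathcal N'$ has a directed cycle of length at most $|A|+1$. Then $A\in\mathsf L(\mathcal N)$ implies $A\in\mathsf L(\mathcal N')$.*

*Proof.* Remove the units from $A$, and take a derivation $A\Rightarrow\mathbb I$. In a step (n) or (e), at most $|A|$ of the $\Delta_r$ are nonempty. So the instance of $F(N)$ used in the soundness proof is, up to ≡, an instance of the formula of a subnetwork with at most $|A|+1$ arcs.

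If $N\notin\mathcal N'$, that subnetwork is acyclic, and the instance is provable in BV by Lemma 4.3. The soundness proof therefore works in $\mathsf L(\mathcal N')$. ∎

### 4.3. Complexity

**Lemma 4.5.** *If $\mathcal N$ is finite, then $\mathsf L(\mathcal N)$ is NP-complete.*

*Proof.* Hardness is inherited from MLL+mix [Kah08], by conservativity. For membership, we shorten a derivation $A\Rightarrow\mathbb I$, with $A$ unit-free.

Suppose all atoms on the left of an (n) or (e) step belong to the data $\Gamma_\lambda,\Delta_r$ of a single node. Then the step can be replaced by (q)-steps and its own side derivations, run in sequence. After these replacements, each side derivation starts with fewer atoms than the step it justifies. So the nesting depth is at most $|A|$.

Steps at the same depth erase disjoint sets of atoms. Hence at most $|A|^2$ steps erase anything, counting erasures in their side derivations.

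A stretch $\Gamma\Rightarrow\Gamma'$ that erases nothing uses only (q), (n) and (e). It remains a derivation when its tokens are replaced by distinct variables. Soundness and Lemma 2.1 then give $\Gamma'\le\Gamma$, so every precedence of $\Gamma$ holds in $\Gamma'$. By (K3), the stretch can be replaced by (q)-steps that each add a precedence, and so by at most $|A|^2$ of them.

The resulting derivation has polynomial size and can be checked in polynomial time. ∎

*Proof of Theorem 1.2.* Put $n_0=6400$ and $n_{j+1}=400\,|Q_{n_j}|^2$, and let $\mathsf L_J=\mathsf L(\{N_{n_j}:j\in J\})$. We claim that
$$Q_{n_j}\in\mathsf L_J\iff j\in J.$$
Suppose $Q_{n_j}\in\mathsf L_J$ with $j\notin J$. All cycles of $N_{n_i}$ have length $n_i^2$, so Lemma 4.4 removes the axioms with $i>j$. The remaining axioms have size at most $k$, where $n_j=400k^2$. This contradicts Theorem 1.1.

The claim gives item (1) and reduces $J$ to $\mathsf L_J$. Conversely, to decide whether $A\in\mathsf L_J$, Lemma 4.4 lets us query finitely many bits of $J$ and search the corresponding finite calculus. The remaining assertions are Theorem 4.1 and Lemma 4.5. ∎

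## 5. Correctness for BV is NP-Complete

Membership in NP is known [Kah08]. For hardness, we reduce from the NP-complete problem of deciding whether the vertices of a loopless digraph $H$ can be partitioned into two acyclic sets [BFJKM04]. In this section, $\Rightarrow$ uses only (a), (q) and (t).

### 5.1. The Reduction

Take variables $u_{ij},v_{ij}$ for each arc $(i,j)$ of $H$, and put
$$U_i=\mathop{⅋}_{(j,i)}u_{ji},\qquad V_i=\mathop{⅋}_{(i,j)}v_{ij}^\perp.$$
Let $A_H$ be the par, over all vertices $i$, of the following formulas:
$$e_i=(x_i⅋y_i^\perp)\otimes(p_i^\perp⅋s_i),\qquad h_i=(a_i⅋q_i^\perp)\otimes(r_i⅋b_i^\perp),\qquad p_i◁r_i^\perp,\qquad q_i◁s_i^\perp,$$
$$y_i◁\mathop{⅋}_{(i,j)}u_{ij}^\perp,\qquad U_i◁a_i^\perp,\qquad b_i◁V_i,\qquad\Big(\mathop{⅋}_{(j,i)}v_{ji}\Big)◁x_i^\perp.$$
This formula is balanced and computable in polynomial time. The first row is essentially $Q$ with two arcs cut open. It will force a BV proof to choose between placing $a_i$ before $y_i$ and placing $x_i$ before $b_i$.

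**Lemma 5.1.** *$A_H$ is always a pomset theorem.*

*Proof.* Every link has an atom in one of the displayed ◁-formulas, whose left atoms are positive and whose right atoms are negative. So an æ-cycle traverses every link from its negative atom to its positive atom.

If the cycle used one of $x_i,p_i,r_i,q_i,s_i,y_i$, it would use all six in that order, and cross $e_i$ twice. So it uses none of them. It then uses no $u_{ij}$ or $v_{ij}$, and hence no $a_i$ or $b_i$. ∎

**Lemma 5.2.** *If a set $S$ and its complement are both acyclic in $H$, then $A_H\Rightarrow\mathbb I$.*

*Proof.* We omit the index $i$ on atoms and tensors. For $i\in S$, we have
$$(U_i◁a^\perp)⅋(q◁s^\perp)⅋h\ \Rightarrow\ U_i◁(a^\perp⅋q⅋h)◁s^\perp\ \Rightarrow\ U_i◁b^\perp◁r◁s^\perp.$$
Together with $p◁r^\perp$ and $e$, this reduces to
$$U_i◁b^\perp◁\big((p◁r^\perp)⅋(r◁s^\perp)⅋e\big)\ \Rightarrow\ U_i◁b^\perp◁(x⅋y^\perp).$$
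For $i\notin S$, we have symmetrically
$$(b◁V_i)⅋(p◁r^\perp)⅋h\ \Rightarrow\ p◁q^\perp◁a◁V_i.$$
Together with $q◁s^\perp$ and $e$, this reduces to $(x⅋y^\perp)◁a◁V_i$.

The remaining sequent is ⊗-free. Put $z_i=b_i$ for $i\in S$ and $z_i=a_i$ otherwise. List its links as follows:

1. the $y_i$ with $i\notin S$;
2. the pairs $z_i,y_i$ with $i\in S$, in topological order;
3. the pairs $x_i,z_i$ with $i\notin S$, in topological order;
4. the $x_i$ with $i\in S$.

For each arc $(i,j)$ we have $y_i<z_j$ and $z_i<x_j$. Insert $u_{ij}$ and $v_{ij}$ in these two intervals, respectively. The resulting order respects all precedences. By (K3), the sequent reduces to a chain of formulas $w⅋w^\perp$, and then to $\mathbb I$. ∎

### 5.2. From Proofs to Partitions

A (t)-step *opens* its tensor. A *schedule* for a derivation chooses, at each (t)-step, one side of the opened tensor to go first.

**Lemma 5.3.** *For every derivation $A_H\Rightarrow\mathbb I$ and every schedule, there is a linear order $<$ on the links with two properties.*

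1. *If a token precedes another in some sequent of the derivation, all links of the first are below all links of the second.*
2. *At a step $\Gamma⅋(C\otimes D)\Rightarrow D$, the links of $\Gamma⅋C$ form an interval among the links of the current sequent. They are below all links of $D$ if $C$ goes first, and above them otherwise.*

*Proof.* All sequents in the derivation are balanced. We build the order by induction, from the last step backward.

A (q)-step only adds precedences, so we keep the order. For an (a)-step, insert the erased link after the links of all tokens preceding the redex, and before those of all tokens following it. This is possible because the former tokens precede the latter.

For a (t)-step, order the links of $\Gamma⅋C$ using the side derivation. Insert them as one block, immediately before the least link of $D$ or immediately after the greatest. ∎

**Lemma 5.4.** *Every derivation $A_H\Rightarrow\mathbb I$ has a schedule for which, at each vertex $i$, we have $a_i<y_i$ or $x_i<b_i$.*

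*Proof.* For each $i$, we constrain only the choices at the steps opening $e_i$ and $h_i$. So we may treat the vertices separately, and we drop the index.

Follow the derivation while $e$ and $h$ are tokens of the same sequent, entering a side derivation if both go there. During this time the precedences $p\prec r^\perp$ and $q\prec s^\perp$ persist. We stop at a (t)-step, on $M=\Gamma⅋(C\otimes D)$, that opens $e$ or $h$ or puts exactly one of them in $\Gamma$.

Let $W$ be the set of links of $\Gamma⅋C$. Each of the tokens $p,r^\perp,q,s^\perp$ lies in $\Gamma$ if its link is in $W$, and outside $M$ otherwise. A token outside $M$ that precedes or follows one token of $M$ does so for all of them. There are four cases.

- **$h$ is opened, with $C=a⅋q^\perp$.** Then $q\in W$ and $r\notin W$. If $s\in W$, then $e$ lies in $\Gamma$, so $p\in W$. This gives $h\prec r^\perp$, and so $r<r$, which is impossible. Hence $s\notin W$ and $h\prec s^\perp$, so $a<s$. Put the side $p^\perp⅋s$ of $e$ first. Then $a<s<y$.

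- **$h$ is opened, with $C=r⅋b^\perp$.** Symmetrically, $p\notin W$ and $p\prec h$, so $p<b$. Put the side $x⅋y^\perp$ of $e$ first. Then $x<p<b$.

- **$h$ lies in $\Gamma$ and $e$ does not.** Then $a,q\in W$. If $s\notin W$, then $h\prec s^\perp$, and we finish as in the first case. If $s\in W$, the step opens $e$ with $C=p^\perp⅋s$. Putting $C$ first places all of $W$ below $y$, so $a<y$.

- **$h$ lies outside $M$.** Then $a,b,q,r\notin W$. If $p,s\in W$, then $q\prec M\prec r^\perp$, so $q<r$ for every schedule. But putting the side $r⅋b^\perp$ of $h$ first gives $r<q$. So the step must open $e$ with $C=x⅋y^\perp$. Now $W$ is an interval containing $x,y$ and neither $a$ nor $b$. Put the side $a⅋q^\perp$ of $h$ first, so that $a<b$. Then $a$ is below $W$ or $b$ is above it, as required. ∎

*Proof of Theorem 1.3.* Suppose $A_H$ is provable in BV. By Theorem 4.1, we can take the order given by Lemma 5.4. For each arc $(i,j)$, Lemma 5.3 gives
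$$y_i<u_{ij}<a_j\qquad\text{and}\qquad b_i<v_{ij}<x_j.$$
Let $S=\{i:a_i<y_i\}$. The $a_i$ increase along arcs inside $S$, and the $x_i$ increase along arcs inside its complement. So both sets are acyclic. Lemma 5.2 gives the converse, and Lemma 5.1 shows that every instance is a pomset theorem. ∎

A balanced formula has only one axiom linking, so we obtain:

**Corollary 5.5.** *Unless NP = coNP, no correctness criterion in coNP characterizes the RB-prenets that come from BV proofs.*

## 6. Conclusion

The gap found in [NS23] survives the addition of any finite set of axioms. It contains a copy of the powerset of $\mathbb N$, made of logics with cut elimination. Deciding on which side of it a given proof net lies is NP-complete.

### 6.1. Related topics

For classical logic, Das and Straßburger [DS16] proved that no polynomial-time decidable linear rewriting system is complete for linear inferences, unless NP = coNP. Their argument bounds the length of derivations. Ours allows arbitrarily many atoms to be introduced by cuts, and relies on an invariant instead. Balanced pigeonhole tautologies were used to study linear rules of classical logic in [Str12].

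In Theorem 4.1, the model construction is that of [AK24]. What we add are the rules (t), (n) and (e) to which it is applied.

### 6.2. Open problems

- Theorem 1.1 holds for arbitrary axioms, but Theorem 4.1 covers only network axioms. Does every finite axiomatic extension of BV inside pomset logic have a cut-free calculus?
- Corollary 3.5 concerns rules that apply in every context. We do not know whether it extends to Hilbert systems with rules that are admissible but not derivable.
- Corollary 5.5 leaves room for proof nets that carry more data than an axiom linking. It remains to find a canonical choice of such data for BV.
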